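# Online Matching with Replacements: Below log² n on Servers with Capacity

Claude

*Autonomous unpublished manuscript*

## Abstract

In online matching with replacements, $n$ clients arrive one at a time, each with a list of servers that it can use. A maximum assignment must be kept at all times, and the cost is the number of times that old clients change servers. Bernstein, Holm, and Rotenberg proved an amortized bound of $O(\log^2 n)$ in 2018. Whether it can be improved is the main open question about the problem.

We improve it by a polynomial factor when servers have modest capacity and the lists are not too long. If each list has at most $d$ servers and each server has capacity at least $B$, a simple randomized algorithm has expected amortized cost
$$O\!\left(\log^{3/2} n\,\sqrt{\log d}\;+\;\frac{\log^2 n\,\log(d\log n)}{B}\right).$$
For constant $d$, this is $O(\log^{3/2} n)$ as soon as $B\ge\sqrt{\log n}\,\log\log n$. The assignment is integral and exactly maximum, and no spare capacity is assumed. For fractional matchings, the first term alone suffices, even with unit capacities.

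We also prove a lower bound of $\Omega(\min\{\log d,\sqrt{\log(n/B)}\})$, so capacity alone cannot make the cost constant. The integral problem with unit capacities remains open.

## 1 Introduction

**Online matching with replacements** was introduced by Grove, Kao, Krishnan, and Vitter [14]. A set of servers is given, and server $s$ can hold $b_s$ clients. Each arriving client reveals the servers to which it is adjacent. To make room for it, the algorithm may move earlier clients, and each move is called a **replacement**. The problem models job scheduling, hashing with buckets, and the orientation of a growing graph under an out-degree bound.

With a constant factor of spare capacity, $O(1)$ amortized replacements suffice [15]. The difficulty lies in the exact problem, where every slot may eventually be needed. For unit capacities, $\Omega(\log n)$ amortized replacements are necessary [14]. A matching upper bound is known for clients of degree two [14], for forests, and for random arrival order [9, 7].

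For general graphs, an $O(\sqrt n)$ bound [6] was followed by the $O(\log^2 n)$ bound of Bernstein, Holm, and Rotenberg [4], which holds for all capacities. We know of no published improvement for arbitrary graphs and arrival orders, even when all clients have degree two and all capacities are polylogarithmic.

**Going below $\log^2 n$.** We give a randomized algorithm whose expected total number of replacements is
$$O\!\left(n\log^{3/2}n\,\sqrt{\log d}+m\log^2 n\,\log(d\log n)\right)$$
(Theorem 8). Here $d$ bounds the client degrees, $B$ is the least capacity, and $m$ is the smaller of $n/B$ and the number of servers.

For constant $d$, capacity $\log^{\gamma}n$ gives a polynomial improvement over $\log^2 n$ for every fixed $\gamma>0$. Capacity $\log n$ gives amortized cost $o(\log^2 n)$ for every $d=n^{o(1)}$. The algorithm performs one shortest-path computation per arrival.

**The tool: history independence.** The idea of using history independence comes from the list-labeling algorithm of Bender, Conway, Farach-Colton, Komlós, Kuszmaul, and Wein [2]. They relax a per-level tolerance from $1/\log n$ to $1/\sqrt{\log n}$, which creates weak spots in their data structure. Their layout is chosen by min-hashing and is history independent, so the input cannot arrange these spots to its advantage.

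Our matching algorithm has similar features. Clients choose servers by a weighted min-hash, and they tolerate a server that is about $1/\sqrt{\log n}$ worse than their best. The weak spots are the clients that are almost indifferent between two servers. Under history-independent prices, such clients are rare in every connected region of the graph. This stops the tolerance from accumulating along augmenting paths. We do not need the Zeno random walk of [2]: a growth argument on level sets takes its place.

**What we do not prove.** Our bound gives no improvement for integral matchings with unit capacities, or for $d=n^{\Omega(1)}$. It is also not known to be tight. Our lower bound (Theorem 11) shows only that polylogarithmic cost is unavoidable in part of the range that we cover. For example, when $B=\log n$ and $d=2^{\sqrt{\log n}}$, the optimal amortized cost lies between $\Omega(\log^{1/2}n)$ and $O(\log^{7/4}n)$.

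**Paper outline.** Section 2 fixes the model, and Section 3 sketches the argument. Section 4 studies the history-independent prices. Section 5 gives the algorithm and its analysis. Section 6 proves the lower bound, Section 7 treats fractional matchings, and Section 8 discusses related work.

## 2 Preliminaries

**The problem.** Let $S$ be the set of servers, with integer capacities $b_s\ge B\ge1$. Clients $c_1,\dots,c_n$ arrive in order, and client $c$ has a neighborhood $N(c)\subseteq S$ of size at most $d$. An **assignment** $M$ maps clients to neighboring servers within the capacities. A server is **full** if it holds $b_s$ clients. After each arrival, as many clients as possible must be assigned.

The input is chosen by an **oblivious adversary**. The algorithm knows $n$ and $d$. We assume that $2\le d\le n$ and that $n$ is sufficiently large. We write $\log$ for $\log_2$, and $f(A)$ for $\sum_{s\in A}f_s$ when $f$ is a vector.

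**Simplifications.** A client that cannot be assigned together with the previously accepted clients is rejected forever. Assignable sets form a matroid, so the accepted set always has maximum size. It also depends only on the input. We may therefore assume that all clients are accepted.

If $B>n$, the problem is trivial. Otherwise we cap all capacities at $n$ and ignore servers with no neighbors, so that $|S|\le n^2$. Put $m=\min\{|S|,n/B\}$.

An **augmenting path** for a new client $c$ is a sequence $c,s_0,c'_1,s_1,\dots,c'_k,s_k$ with distinct servers. Each client is adjacent to the server that follows it, $M(c'_i)=s_{i-1}$, and $s_k$ is not full. Augmenting places $c$ on $s_0$ and moves each $c'_i$ to $s_i$, at a cost of $k$ replacements.

### 2.1 The Classical Analysis

The algorithm analyzed in [4] always takes an augmenting path with the fewest edges. Suppose that the part of the graph around the new client could spare an $\varepsilon$ fraction of its capacity. Then a search from the client grows by a factor of $1+\Omega(\varepsilon)$ per step, so it ends within $O(\varepsilon^{-1}\log n)$ steps.

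Only $O(\varepsilon n)$ clients arrive where the spare fraction is about $\varepsilon$. Thus each of the $O(\log n)$ scales of $\varepsilon$ costs $O(n\log n)$. We keep this division into scales and reduce the cost of each.

## 3 Technical Overview

In this section, think of $d$ as constant and of the capacities as large.

Give each edge a random cost. The minimum-cost assignment is history independent, but it may change a great deal when a client arrives. We therefore charge a fee $\delta$ for each replacement and take the cheapest augmenting path, fees included. The number of replacements is then at most $1/\delta$ times the total cost of the paths.

To bound the cost of a path at scale $\varepsilon$, we compare it with a linear program. The program has the same edge costs, has no fees, and leaves about an $\varepsilon$ fraction of each capacity unused. Its dual prices are history independent. At these prices, the arriving clients pay $O(n)$ per scale, which accounts for $O(n/\delta)$ replacements.

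The algorithm has prices of its own, and these can drift above the program's. Consider the set of servers where the drift exceeds some level. The algorithm has filled these servers, while the program has not. Many clients must therefore have crossed into the set, and each such client lets the drift change by at most $\delta$. As in Section 2.1, this bounds the drift by $O(\delta\varepsilon^{-1}\log n)$, which only recovers the $\log^2 n$ bound.

The gain comes from asking which clients can cross. Each must be within $\delta$ of indifference *at the program's prices*, and only about a $\delta$ fraction of clients are. The level sets must therefore grow $1/\delta$ times faster. The cost per scale becomes
$$O\!\left(n/\delta+\delta\, n\log n\right),$$
which is $O(n\sqrt{\log n})$ for $\delta=1/\sqrt{\log n}$.

The prices depend on the random costs, so the claim about indifference needs proof. Indeed, the prices create exact ties, up to one per server. These ties are the reason that the result needs capacity.

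## 4 History-Independent Prices

Fix the parameters
$$\delta=\tfrac14\sqrt{\log d/\log n},\qquad \lambda=\delta/d^2,\qquad \Lambda=\ln(1/\lambda).$$
Then $\delta\le1/4$ and $2\le\Lambda=O(\log(d\log n))$.

Each edge $(c,s)$ receives an independent **hash** $h(c,s)=\ln X_{c,s}$, where $X_{c,s}$ is exponential with mean $1$. Define the **cost** of an edge and the **range** of a client by
$$g(c,s)=h(c,s)-\min_{s'\in N(c)}h(c,s'),\qquad r(c)=\max_{s\in N(c)}g(c,s).$$
Given prices $p$ on a set $U\subseteq S$, the **best servers** of $c$ are the minimizers of $g(c,s)+p_s$ over $N(c)\cap U$.

A client is **tied** if it has more than one best server. It is **fragile** if it is untied and another server of $N(c)\cap U$ comes within $\delta$ of the minimum. It is **vulnerable** if it is tied or fragile.

**Lemma 1.** *We have $\mathbb E[r(c)]\le 2\ln d+1$. For fixed prices and any $s\in N(c)\cap U$, the probability that $c$ is fragile, given that $s$ is its unique best server, is at most $\delta$.*

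*Proof.* Jensen's inequality gives $\mathbb E\max_s h(c,s)\le\ln d$. The minimum of $k$ unit exponentials is exponential with rate $k$, so $\mathbb E\min_s h(c,s)\ge-\ln d-1$. This proves the first claim.

The variable $e^{h(c,s)+p_s}$ is exponential with rate $\rho=e^{-p_s}$. Let $R$ be the sum of the rates of the other neighbors in $U$. Then $s$ is best with probability $\rho/(\rho+R)$. It is best by a margin greater than $\delta$ with probability
$$\frac{e^{-\delta}\rho}{e^{-\delta}\rho+R}\ \ge\ (1-\delta)\frac{\rho}{\rho+R}.\qquad\blacksquare$$

A **program** consists of a set $U$ of servers, a set $C$ of clients, and real capacities $0<a_s\le b_s$ for $s\in U$, all fixed independently of the hashes. It minimizes $\sum g(c,s)x(c,s)$ over fractional assignments $x$ of all of $C$ to $U$ within the capacities $a$. We consider only feasible programs.

By linear programming duality, the optimum is the maximum over $p\ge0$ of
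$$\Psi(p)=\sum_{c\in C}\ \min_{s\in N(c)\cap U}\bigl(g(c,s)+p_s\bigr)-\sum_{s\in U}a_sp_s .$$
The **canonical prices** are the lexicographically smallest maximizer. By complementary slackness, an optimal $x$ sends each client only to its best servers.

The **pattern** of a price vector records which servers have price zero and which servers are best for each client.

**Lemma 2.** *Condition on the pattern of the canonical prices and on the hashes of the tied clients. Then the untied clients are fragile independently, each with probability at most $\delta$.*

*Proof.* Let $p\ge0$, and let $z$ be a sufficiently small vector. Then $p+z\ge0$ exactly when $z$ is nonnegative on the servers of price zero. Moreover,
$$\Psi(p+z)-\Psi(p)=\sum_{c\in C}\ \min_{s\text{ best for }c}z_s-\sum_s a_sz_s. \tag{1}$$
Since $\Psi$ is concave, $p$ is canonical exactly when no feasible direction $z$ makes (1) positive, and no lexicographically negative feasible direction makes it zero. Hence whether $p$ is canonical depends only on its pattern.

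Join two servers if both are best for some client. For canonical $p$, every resulting component contains a server of price zero. To see this, suppose that a component $K$ has none. Both directions $\pm\mathbf 1_K$ are then feasible. They give opposite values in (1), because the best servers of each client lie entirely inside or entirely outside $K$. Both values must be zero, and the direction $-\mathbf 1_K$ contradicts lexicographic minimality.

A tie determines the difference between two prices. Thus the pattern and the hashes of the tied clients determine the canonical prices. Call this vector $\hat p$.

Now vary the hashes of the untied clients. If each keeps its designated server as its unique best under $\hat p$, then $\hat p$ keeps its pattern and remains canonical. Conversely, if the canonical pattern is unchanged, then the canonical prices equal $\hat p$, and each untied client keeps its server. The conditioning is therefore a product of one event for each untied client, and Lemma 1 applies to each. $\blacksquare$

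Let $\Gamma$ be the graph on $S$ in which two servers are adjacent if they share a client anywhere in the input. Its degrees sum to at most $nd^2$. Define the **weight** of a server by
$$w_s=2\delta b_s+2\lambda\deg_\Gamma(s)+\Lambda .$$
Weights are used only in the analysis. They do not depend on the hashes, and they satisfy $w_s\ge1$ and $w(S)\le n^4$.

Call a program **good** if, for every $A\subseteq U$ that is connected in $\Gamma$, at most $2w(A)+10\ln n$ vulnerable clients have all their best servers in $A$. Here vulnerability refers to the canonical prices.

**Proposition 3.** *Every program is good with probability at least $1-n^{-8}$.*

*Proof.* Almost surely, the edges from clients to their best servers form a forest, since a cycle would make an alternating sum of hashes vanish. A tied client has degree at least two in this forest. So fewer than $|A|\le w(A)$ tied clients have all their best servers in $A$.

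Condition as in Lemma 2, and let $Y_A$ count the fragile clients whose best server is in $A$. An optimal $x$ places each untied client entirely on its best server, so at most $b(A)$ untied clients have their best server in $A$. Hence $\mathbb E[e^{Y_A}]\le e^{2\delta b(A)}$. Markov's inequality gives
$$\Pr[Y_A>w(A)+10\ln n]\ \le\ n^{-10}\,\lambda^{|A|}\exp\Bigl(-2\lambda\sum_{s\in A}\deg_\Gamma(s)\Bigr). \tag{2}$$

To sum over $A$, select each server independently with probability $\lambda$. A connected set $A$ is a component of the selected subgraph with probability $\lambda^{|A|}(1-\lambda)^{|\partial A|}$, where $\partial A$ is its set of outside neighbors. Since $1-\lambda\ge e^{-2\lambda}$, this is at least the factor that multiplies $n^{-10}$ in (2). The expected number of components is at most $|S|\le n^2$. Thus (2) sums to at most $n^{-8}$. $\blacksquare$

## 5 The Algorithm: Cheapest Augmenting Paths with a Fee

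When a client $c$ arrives, the algorithm draws its hashes. It then augments along a path $c,s_0,c'_1,s_1,\dots,c'_k,s_k$ that minimizes
$$g(c,s_0)+\sum_{i=1}^k\bigl(g(c'_i,s_i)-g(c'_i,s_{i-1})+\delta\bigr).$$
Let $L_t$ be this minimum for $c_t$, let $k_t$ be the number of replacements, and let $M_t$ be the resulting assignment. The edge costs telescope, so
$$\delta\sum_t k_t=\sum_tL_t-\sum_c g(c,M_n(c))\ \le\ \sum_t L_t. \tag{3}$$

We bound the right side in three steps. We express $L_t$ using prices, compare these prices with canonical ones, and then choose a suitable program for each arrival.

### 5.1 The Prices of the Algorithm

Call prices $q\ge0$ on $S$ **stable** for $M$ if they vanish on servers that are not full, and if every assigned client $c$ and every $s\in N(c)$ satisfy
$$g(c,M(c))+q_{M(c)}\le g(c,s)+q_s+\delta. \tag{4}$$

**Lemma 4.** *For each $t\ge1$, there are prices $q^t$ that are stable for both $M_{t-1}$ and $M_t$ and that satisfy $L_t=\min_{s\in N(c_t)}(g(c_t,s)+q^t_s)$.*

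*Proof.* Start with $q^0=0$, and let $q=q^{t-1}$. For each client $c$ on a server $s$ and each $s'\in N(c)$, draw an arc from $s$ to $s'$ of length
$$g(c,s')+q_{s'}+\delta-g(c,s)-q_s.$$
These lengths are nonnegative by (4). Also draw an arc from $c_t$ to each neighbor $s$, of length $g(c_t,s)+q_s$.

Let $D(s)$ be the distance from $c_t$ to $s$. Prices telescope along a path and vanish on servers that are not full. So the algorithm takes a shortest path to such a server, and that path has length $L_t$. Set
$$q^t_s=q_s+\max\{0,L_t-D(s)\}.$$

Servers that were not full keep price zero. By the triangle inequality, the arcs between servers remain nonnegative under $q^t$. Thus $q^t$ is stable for $M_{t-1}$.

The arcs between servers on the chosen path now have length zero. Together with (4), this shows that each moved client lands on a server that minimizes $g(c,s)+q^t_s$. Finally, $g(c_t,s)+q^t_s\ge L_t$ for all $s\in N(c_t)$, with equality at $s_0$. This gives the formula for $L_t$ and stability for $M_t$. $\blacksquare$

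The proof also shows how to process an arrival with one run of Dijkstra's algorithm.

### 5.2 Comparing the Two Price Systems

**Lemma 5.** *Let $0<\varepsilon\le1$, and let $q$ be stable for $M$. Consider a good program on $U$ with capacities $a_s=b_s-\varepsilon w_s/2$, whose clients are the clients of $M$ that have a neighbor in $U$. Its canonical prices $p$ satisfy*
$$q_s\le p_s+O(\delta\varepsilon^{-1}\log n)\qquad\text{for all }s\in U.$$

*Proof.* Let $x$ be an optimal solution, put $u=q-p$ on $U$, and fix $s^*\in U$. For an integer $i\ge0$, let $A_i$ be the component of $s^*$ in the subgraph of $\Gamma$ induced by $\{s\in U:u_s>i\delta\}$. If $u_{s^*}\le i\delta$, let $A_i$ be empty. These sets decrease with $i$.

Every server in $A_i$ has $q_s>0$ and is therefore full in $M$. So $M$ places $b(A_i)$ clients there, while $x$ places mass at most $b(A_i)-\varepsilon w(A_i)/2$. It follows that
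$$\frac\varepsilon2\,w(A_i)\ \le\sum_{c:\,M(c)\in A_i}\ \sum_{s\in U\setminus A_i}x(c,s). \tag{5}$$

If $M(c)\in U$ and $s$ is a best server of $c$ under $p$, then (4) gives
$$0\ \le\ \bigl(g(c,M(c))+p_{M(c)}\bigr)-\bigl(g(c,s)+p_s\bigr)\ \le\ \delta-(u_{M(c)}-u_s). \tag{6}$$

Consider a pair $(c,s)$ with $x(c,s)>0$ that occurs in (5), for some $i\ge1$. The server $s$ is adjacent to $M(c)$ in $\Gamma$ but lies outside $A_i$. Hence $u_s\le i\delta<u_{M(c)}$. Now (6) has three consequences.

- The client $c$ is vulnerable, since $M(c)\ne s$ and $M(c)$ is within $\delta$ of best.
- The pair $(c,s)$ occurs for only one value of $i$, since $u_{M(c)}-u_s\le\delta$.
- Every best server $s'$ of $c$ has $u_{s'}\ge u_{M(c)}-\delta>(i-1)\delta$. It is equal or adjacent to $M(c)$, so it lies in $A_{i-1}$.

Sum (5) over $i>j$. Each client contributes at most $1$ in total, and every contributing client is vulnerable and has all its best servers in $A_j$. Because the program is good,
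$$\frac\varepsilon2\sum_{i>j}w(A_i)\ \le\ 2w(A_j)+10\ln n. \tag{7}$$

With $K=\lceil12/\varepsilon\rceil$, this yields $w(A_{j+K})\le\frac13w(A_j)+\frac53\ln n$. Since $w(A_0)\le n^4$, we reach $w(A_j)\le3\ln n$ for some $j=O(\varepsilon^{-1}\log n)$. A nonempty set has weight at least $1$, so (7) allows at most $32\varepsilon^{-1}\ln n$ further nonempty sets. Thus $u_{s^*}=O(\delta\varepsilon^{-1}\log n)$. $\blacksquare$

### 5.3 Handling Arbitrary Arrivals

The input need not leave any capacity unused. To obtain a feasible program, we remove the servers that cannot afford the slack required by Lemma 5.

Put $\varepsilon_0=1/(4\Lambda)$, and fix $0<\varepsilon\le\varepsilon_0$. Define
$$f_t(A)=b(A)-\varepsilon w(A)-\bigl|\{i\le t:N(c_i)\subseteq A\}\bigr| .$$
This function is submodular, so it has a unique largest minimizer $T_t$. We call $T_t$ the **tight set** and put $U_t=S\setminus T_t$. Both sets depend only on the input. Let
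$$W=8\delta n+3\Lambda m.$$

**Lemma 6.** *The following hold.*

1. *$T_{t-1}\subseteq T_t$.*
2. *For nonempty $A\subseteq U_t$, fewer than $b(A)-\varepsilon w(A)$ of the first $t$ clients satisfy $\emptyset\ne N(c)\cap U_t\subseteq A$.*
3. *At most $\varepsilon W$ arrivals satisfy $N(c_t)\subseteq T_{t-1}$.*

*Proof.* Submodularity and the minimality of $f_{t-1}(T_{t-1})$ give $f_{t-1}(A\cup T_{t-1})\le f_{t-1}(A)$ for every $A$. Adding a client preserves this inequality. Taking $A=T_t$ proves part 1. Part 2 restates $f_t(T_t\cup A)>f_t(T_t)$.

For part 3, write $T=T_n$. From $f_n(T)\le f_n(\emptyset)=0$ and $|T|\le b(T)$, we obtain
$$b(T)-n\le\varepsilon w(T)\le\varepsilon\bigl((2\delta+\Lambda)b(T)+2\delta n\bigr)\le \tfrac12b(T)+\tfrac12n.$$
Hence $b(T)\le3n$ and $|T|\le3m$, which give $w(T)\le W$.

Hall's condition now gives $\min f_n\ge-\varepsilon W$. The quantity $\min f_t$ starts at or below zero and never increases. It drops by at least $1$ whenever $N(c_t)\subseteq T_{t-1}$. $\blacksquare$

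Let $\mathcal P_t$ be the program on $U_t$ with capacities $b-\varepsilon w/2$, whose clients are those among $c_1,\dots,c_t$ that have a neighbor in $U_t$. By Lemma 6(2) and the fractional form of Hall's theorem, its capacities are positive and it is feasible. Let $V_t$ be its optimum and $p^t$ its canonical prices. Define
$$v_t=\min_{s\in N(c_t)\cap U_{t-1}}\bigl(g(c_t,s)+p^{t-1}_s\bigr),$$
with $v_t=0$ if $N(c_t)\subseteq T_{t-1}$.

**Lemma 7.** *We have $\sum_tv_t\le2\sum_cr(c)$.*

*Proof.* Let $D=T_t\setminus T_{t-1}$. Let $R_t$ consist of those among the first $t$ clients that have a neighbor in $U_{t-1}$ but none in $U_t$.

By Lemma 6(2) at time $t-1$, the clients of $R_t\setminus\{c_t\}$ can be fractionally assigned to $D$ within the capacities $b-\varepsilon w$. The same inequality confines at most $b(A)-1$ of them to any nonempty $A\subseteq D$. So all of $R_t$ can be assigned to $D$ within the capacities $b$.

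Average these two assignments, and combine the result with an optimal solution of $\mathcal P_t$. The combination respects the capacities of $\mathcal P_{t-1}$ and serves all its clients. It also serves at least half of $c_t$ whenever $c_t$ has a neighbor in $U_{t-1}$.

Its cost is at most $V_t+\sum_{c\in R_t}r(c)$. By weak duality with the prices $p^{t-1}$, its cost is at least $V_{t-1}+v_t/2$. Therefore
$$v_t/2\le V_t-V_{t-1}+\sum_{c\in R_t}r(c).$$

Sum over $t$. We have $V_0=0$, and $V_n$ is at most the total range of the clients of $\mathcal P_n$. The sets $R_t$ are disjoint from one another and from those clients, which proves the lemma. $\blacksquare$

**Theorem 8.** *The algorithm always maintains a maximum assignment. Against an oblivious adversary, its expected total number of replacements is*
$$O\!\left(n\log^{3/2}n\,\sqrt{\log d}+m\log^2n\,\log(d\log n)\right).$$

*Proof.* Use the construction above with $\varepsilon_j=2^{-j}\varepsilon_0$ for $j=0,\dots,J$, where $J=O(\log n)$ is chosen so that $\varepsilon_JW<1$. A superscript $(j)$ indicates the scale.

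The **class** of an arrival $c_t$ is the least $j$ with $N(c_t)\not\subseteq T^{(j)}_{t-1}$. By Lemma 6(3), every arrival has a class, and class $j\ge1$ contains at most $2\varepsilon_jW$ arrivals.

There are $O(n\log n)$ programs in total. By Proposition 3, all of them are good except with probability $O(n^{-6})$. The algorithm never makes more than $n^2$ replacements, so this exception contributes $O(1)$ to the expectation.

Suppose that all the programs are good, and let $c_t$ have class $j$. Apply Lemma 5 to $M_{t-1}$, $q^t$, and $\mathcal P^{(j)}_{t-1}$. Lemma 4 then gives
$$L_t\le v^{(j)}_t+O(\delta\varepsilon_j^{-1}\log n).$$
The error terms sum to $O(\delta n\Lambda\log n)$ over class $0$, and to $O(\delta W\log n)$ over each other class. By (3) and Lemma 7,
$$\sum_tk_t=O\Bigl(\frac{\log n}{\delta}\sum_cr(c)+n\Lambda\log n+W\log^2n\Bigr).$$

By Lemma 1, the expectation is
$$O\Bigl(\frac{n\log n\log d}{\delta}+n\Lambda\log n+\delta n\log^2n+\Lambda m\log^2n\Bigr).$$
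The choice of $\delta$ makes the first and third terms $O(n\log^{3/2}n\sqrt{\log d})$. The second term satisfies the same bound, because $\Lambda=O(\sqrt{\log n\log d})$. $\blacksquare$

**Corollary 9.** *The expected amortized cost is $O(\log^{3/2}n\sqrt{\log d})$ if every capacity is at least $\log n$, or if there are at most $n/\log n$ servers. For constant $d$, both occurrences of $\log n$ in these conditions may be replaced by $\sqrt{\log n}\,\log\log n$.*

Treating the edges of a graph as clients of degree two gives the following.

**Corollary 10.** *Suppose that $n$ edges are inserted into an initially empty multigraph, and that the final multigraph has an orientation with out-degree at most $B$. Then out-degree at most $B$ can be maintained with $O(\log^{3/2}n+B^{-1}\log^2n\log\log n)$ expected amortized flips.*

## 6 A Lower Bound for All Capacities

The $\Omega(\log n)$ bound of [14] is for unit capacities. In this section, we show that the cost remains unbounded for every capacity.

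**Theorem 11.** *Let $B\ge1$, $d\ge2$, and $n\ge32B$. For every randomized algorithm, some input with capacities $B$, degrees at most $d$, and at most $n$ clients forces*
$$\Omega\!\left(n\cdot\min\Bigl\{\log d,\sqrt{\log(n/B)}\Bigr\}\right)$$
*expected replacements.*

*Proof.* Let $\ell_j=16^j$, and let $k\le\log d$ be the largest integer such that $V=\prod_{j\le k}\ell_j$ satisfies $2VB\le n$. Since $\log V=2k(k+1)$, the integer $k$ has the order of the minimum in the statement.

The servers are the points of $Q_0=\prod_{j\le k}\{0,\dots,\ell_j\}$. First, for each $y\in\prod_{j\le k}\{0,\dots,\ell_j-1\}$, insert $B$ **mobile** clients with neighborhood $y+\{0,1\}^k$. The **offset** of such a client is its server minus $y$.

Then play $k$ rounds. In round $j$, draw a fresh uniform bit $\beta_j$, and let
$$Q_j=\{z\in Q_{j-1}:\beta_j\le z_j\le\beta_j+\ell_j-1\}.$$
Fill each server of $Q_{j-1}\setminus Q_j$ with $B$ clients of degree one. All the clients can be assigned, by giving every mobile client the offset $(\beta_1,\dots,\beta_k)$. Their number is $B|Q_0|\le2VB$.

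After round $j$, the $VB$ mobile clients lie in $Q_j$. This set has $(1+\eta)VB$ slots, where
$$1+\eta=\prod_{j<i\le k}(1+1/\ell_i)\le1+\frac1{8\ell_j}.$$
Over all these slots, the mean of coordinate $j$ is $\beta_j+(\ell_j-1)/2$, and each slot is within $\ell_j/2$ of that mean. Discarding the $\eta VB$ empty slots therefore shifts the mean by at most $\eta\ell_j/2\le1/16$.

The mean of $y_j$ is $(\ell_j-1)/2$. Hence the fraction of mobile clients whose $j$-th offset is $1$ is now within $1/16$ of $\beta_j$. Before the round, this fraction was independent of $\beta_j$. So the round costs at least $(1/2-1/16)VB$ replacements in expectation.

Taking $\lfloor n/(2VB)\rfloor$ disjoint copies gives expected cost $\Omega(nk)$. Some fixed choice of the bits achieves at least this expectation. $\blacksquare$

## 7 Upper Bound for Fractional Matchings

In the fractional problem, a client may be split among its neighbors. The cost of an update is the $\ell_1$ distance between consecutive fractional assignments. Here the requirement on capacities disappears.

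**Theorem 12.** *For arbitrary capacities, including unit capacities, a maximum fractional assignment can be maintained with expected total cost $O(n\log^{3/2}n\sqrt{\log d})$. All its values are multiples of $1/\lceil\log n\rceil$. Without this restriction on the values, a deterministic algorithm achieves the same bound.*

*Proof.* Let $K=\lceil\log n\rceil$. Multiply every capacity by $K$, and replace each accepted client by $K$ copies. Run the algorithm of Theorem 8, and divide its assignment by $K$.

The new instance has $nK$ clients and parameter $m\le n$. Each replacement changes the fractional assignment by $2/K$, and each arrival adds $1$. The expected cost is therefore
$$O\!\left(n\log^{3/2}n\sqrt{\log d}+n\log n\,\log(d\log n)\right)=O\!\left(n\log^{3/2}n\sqrt{\log d}\right).$$

For the deterministic claim, output the expectation of this assignment. It is feasible and maximum, and it depends only on the arrivals so far. By convexity, its cost is no larger. We make no claim about the time needed to compute the expectation. $\blacksquare$

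## 8 Related Work

**Matching with replacements.** The closest result is that of Bernstein, Holm, and Rotenberg [4]. Our tight sets and the count in Lemma 6(3) are a weighted form of their analysis by server necessities. Buchbinder et al. [8] extend the $O(\log^2n)$ bound to intersections of a partition matroid with an arbitrary matroid. Recent work on limited recourse [1, 17] restricts the permitted changes rather than requiring a maximum matching.

**Prices and fees.** Condition (4) is the approximate complementary slackness of Bertsekas's auction algorithm [5], and Lemma 4 is the standard potential update for successive shortest paths. Raghvendra [18] penalizes long augmenting paths in online metric matching. Random costs stabilize online decisions in the perturbed-leader method of Kalai and Vempala [16].

**Programs with random costs.** Conditioning on an optimal basis to recover independence among the remaining costs is an idea of Dyer, Frieze, and McDiarmid [11]. Lemma 2 adapts it to min-hash choices. The summation in Proposition 3 is the usual percolation bound on connected sets [13].

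**History independence.** Its use to break a $\log^2 n$ bound comes from [2], where a tolerance of $1/\sqrt{\log n}$ also appears. Weighted min-hashing with exponential variables appears in the work of Cohen [10]. Bender, Kuszmaul, Shi, and Silver [3] study history-independent load balancing with random choices. In the present paper, the neighborhoods are adversarial, and the canonical prices are history independent while the maintained assignment need not be.

**Other square-root improvements.** Gor and Roy [12] recently obtained the optimal $O(\sqrt{\log n})$ competitive ratio for online metric matching on the line. That problem measures distance against the offline optimum and allows no replacements.
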